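\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, booktabs, mathrsfs, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LLL}{\mathscr{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title[The Lagrange spectrum of the unit circle below 2]{A short determination of the Lagrange spectrum of the unit circle below 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LLL(S^1)$ be the Lagrange spectrum for the approximation of points of the unit circle by rational points of the circle.
A theorem of A.~Schmidt and Kopetzky, reproved by Cha and Kim, describes $\LLL(S^1)$ below $2$ through the equation $2x^2+y_1^2+y_2^2=4xy_1y_2$.
We give a short, self-contained proof.
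It rests on one identity among three involutions of the projective line and on the fact that two monic quadratic polynomials differ by an affine function.
No digit expansions, combinatorics of words, or hyperbolic geometry are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Which points of the unit circle are hardest to approximate by points $(\frac kn,\frac ln)$ with $k^2+l^2=n^2$, and how hard are they to approximate?
The answer resembles Markoff's theorem for real numbers: there is a worst approximation constant, a second worst, and so on, and these constants are read off from the solutions of a cubic Diophantine equation.
Our aim is to reach this answer directly.
The cubic equation will appear as the statement that three lengths add up to $4$, and the constants will be found by cutting an interval in two repeatedly.

\subsection{General setting and description of main result}
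The \emph{height} $H(Z)$ of a rational point $Z\in S^1$ is the least common denominator of its coordinates.
The \emph{Lagrange number} of an irrational point $P\in S^1$ is
\[
L(P)=\limsup_{H(Z)\to\infty}\frac1{H(Z)\,|P-Z|},
\]
where $Z$ runs over $S^1\cap\QQ^2$ and the distance is Euclidean.
The finite values of $L(P)$ form the \emph{Lagrange spectrum} $\LLL(S^1)$.

Following \cite{CK}, we call a solution $(x;y_1,y_2)$ of
\begin{equation}\label{EqMarkoff}
2x^2+y_1^2+y_2^2=4xy_1y_2
\end{equation}
in positive integers a \emph{Markoff triple}.
Let $\mathcal M_x$ and $\mathcal M_y$ be the sets of values that $x$ and $\max\{y_1,y_2\}$ take on Markoff triples.
The main theorem of \cite{CK} reads as follows.

\begin{theorem}[Main Theorem; \cite{Sch75}, \cite{Kop85}, \cite{CK}]\label{ThmMain}
We have
\[
\LLL(S^1)\cap[0,2)=
\left\{\sqrt{4-\frac1{x^2}}\ \middle|\ x\in\mathcal M_x\right\}
\cup
\left\{\sqrt{4-\frac2{y^2}}\ \middle|\ y\in\mathcal M_y\right\}.
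\]
\end{theorem}

The only outside fact from number theory in our proof is that every irrational $\theta$ satisfies $|\theta-p/q|<q^{-2}$ for infinitely many fractions $p/q$.

\subsection{Outline of proof and organization of the paper}
In \S\ref{SecLine} we project the circle to the line, where each rational $r=p/q$ receives a size $h(r)$ equal to $1/q^2$ or $2/q^2$.
Every finite Lagrange number is half the distance between the roots of a monic quadratic polynomial $f$ with $|f|\ge h$ on $\QQ$.

In \S\ref{SecFrames} we attach an involution $\sigma_r$ to each rational $r$, and we study \emph{frames}: triples $a<b<c$ for which $\sigma_c\sigma_b\sigma_a$ is the translation by $4$.
This identity provides both the link with \eqref{EqMarkoff} and a polynomial $f_c$ that equals $\pm h$ at the four points $c-4,a,b,c$.
Table~\ref{TabFrames} gives examples.

In \S\ref{SecProof} we show that $f_c$ produces the Lagrange number $\sqrt{4-h(c)}$.
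Conversely, given $f$, we enclose its larger root in smaller and smaller frames.
At each step, the signs of an affine function show that either $f=f_c$ or $h(b)$ is large, and the latter can happen only finitely often.
This proves Theorem~\ref{ThmMain}.
A supplement, \S\ref{SecPoints}, identifies all the points with $L(P)<2$.

\begin{table}
\caption{Some frames. Their denominators are Markoff triples.}\label{TabFrames}
\begin{tabular}{@{}lll@{}}
\toprule
$(a,b,c)$ & $(x;y_1,y_2)$ & $\sqrt{4-h(b)}$\\
\midrule
$(-1,\,0,\,1)$ & $(1;1,1)$ & $\sqrt3$\\
$(0,\,1/3,\,1)$ & $(1;3,1)$ & $\sqrt{34}/3$\\
$(1/3,\,2/5,\,1)$ & $(5;3,1)$ & $3\sqrt{11}/5$\\
$(0,\,3/11,\,1/3)$ & $(1;11,3)$ & $\sqrt{482}/11$\\
$(2/5,\,7/17,\,1)$ & $(5;17,1)$ & $\sqrt{1154}/17$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related literature}
A.~Schmidt found the numbers in Theorem~\ref{ThmMain} in his study of $C$-minimal forms \cite{Sch75}, and treated them again through Fuchsian groups \cite{Sch76}.
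Vulakh found them independently, and Kopetzky \cite{Kop85} transferred Schmidt's result to the circle.
(For this history we rely on \cite{CK} and \cite{KS}.)
The proof of Cha and Kim \cite{CK} develops best approximation and a Perron formula for Romik's expansions, analyzes forbidden blocks, and then invokes Bombieri's classification of words \cite{Bom07} and the theory of Christoffel words.
It also yields the digit expansions of the extremal points, which we do not discuss.
The passage from the circle to the line, and to the Hecke group of index $4$, is known; see \cite{CK22} and \cite{KS}.

The closest model for our argument is Cassels's proof of the classical Markoff theorem \cite[Chapter~II]{Cas57}, which builds on work of Frobenius and Remak.
We take two ideas from it.
One is to move down the Markoff tree while testing an unknown form at the minimal vectors of the Markoff forms.
The other is to find the minimum of a Markoff form from its symmetries.
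In that approach the forms are defined by congruences, their values and symmetries come from a series of arithmetic identities, the comparison goes through several lemmas on discriminants, and an isolation theorem is used.
Here the values and symmetries are read off from the definition of a frame, the comparison is a sign check, and Theorem~\ref{ThmMain} needs no isolation theorem.
Moreover, the function $h$ lets us treat the $x$'s and the $y$'s together.

Triples of involutions whose product is a translation, and the moves between them, are not new.
They belong to the geometric study of Markoff's equation begun by Cohn \cite{Coh55}, and T.~Schmidt and Sheingorn \cite{SS08} use them to prove McShane's identity.
The entries of our frames are analogues of Springborn's Markov fractions \cite{Spr22}.
The geometric proofs of Markoff-type theorems by Haas \cite{Haa86} and Springborn \cite{Spr17} draw on simple geodesics of a punctured torus, together with laminations or ideal triangulations.
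We need only the action of the involutions on the line.

\section{From the circle to quadratic polynomials}\label{SecLine}

\subsection{Stereographic projection}
For $r=p/q$ in lowest terms, put
\[
h(r)=\begin{cases}2/q^2&\text{if $p$ and $q$ are both odd},\\ 1/q^2&\text{otherwise},\end{cases}
\qquad m(r)=h(r)^{-1/2}.
\]
Note that $h(r+2)=h(r)$.
The map $P(t)=\bigl(\frac{1-t^2}{1+t^2},\frac{2t}{1+t^2}\bigr)$ is a homeomorphism from $\RR$ onto $S^1-\{(-1,0)\}$ that matches rational numbers with rational points.
Since $\gcd(q^2-p^2,2pq,p^2+q^2)$ is $2$ when $p,q$ are both odd and $1$ otherwise,
\[
H(P(r))=\frac{1+r^2}{h(r)},\qquad\text{while}\qquad
|P(\theta)-P(r)|=\frac{2|\theta-r|}{\sqrt{(1+\theta^2)(1+r^2)}}.
\]
Let $\theta$ be irrational and write $L(\theta)$ for $L(P(\theta))$.
Rational points outside a neighborhood of $P(\theta)$ do not affect the upper limit, so
\begin{equation}\label{EqL}
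2L(\theta)=\limsup_{r\in\QQ,\ r\to\theta}\frac{h(r)}{|\theta-r|}\ \ge 1.
\end{equation}

\subsection{A group of M\"obius maps}
Let $\Gamma$ be the group of maps of $\RR\cup\{\infty\}$ generated by
\[
U(t)=t+2\qquad\text{and}\qquad R(t)=\frac{t-1}{t+1}.
\]
It preserves $\QQ\cup\{\infty\}$.
The \emph{pole} of $g\in\Gamma$ is $g^{-1}(\infty)$.

\begin{lemma}\label{LemGroup}
Every $g\in\Gamma$ is either a translation or of the form
\begin{equation}\label{EqForm}
g(t)=s-\frac{h(r)}{t-r}\qquad\text{with } r,s\in\QQ\text{ and } h(s)=h(r).
\end{equation}
Every rational number is the pole of some $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $V$ consist of the vectors $\pm(1,0)$ and $\pm m(r)(r,1)$ for $r\in\QQ$.
These are the coprime pairs $(p,q)$ of opposite parity and the vectors $(p,q)/\sqrt2$ with $p,q$ coprime and odd.
The matrix $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ of $U$ permutes the vectors of each kind, and the matrix $\frac1{\sqrt2}\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ of $R$ exchanges the two kinds.
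So $g$ has a matrix $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ of determinant $1$ that permutes $V$.
Its first column $(\alpha,\gamma)$ and the first column $(\delta,-\gamma)$ of its inverse lie in $V$.
If $\gamma=0$, then $g$ is a translation.
Otherwise $s=\alpha/\gamma$ and $r=-\delta/\gamma$ are rational with $h(s)=h(r)=\gamma^{-2}$, which gives \eqref{EqForm}.

Given a rational $r$, apply a power of $U$ to arrange $|r+1|\le1$.
Then either $R(r)=\infty$ or $m(R(r))=m(r)|r+1|/\sqrt2<m(r)$.
As $2m^2$ is a positive integer, repeating this step carries $r$ to $\infty$.
\end{proof}

By \eqref{EqForm}, if $g\in\Gamma$ has pole $r\in\QQ$, then for real $t,t'\ne r$,
\begin{equation}\label{EqWidth}
|g(t)-g(\infty)|=\frac{h(r)}{|t-r|},\qquad
|g(t)-g(t')|=\frac{h(r)\,|t-t'|}{|r-t|\,|r-t'|}.
\end{equation}

\subsection{Admissible polynomials}
\begin{definition}
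Let $f(t)=(t-\xi)(t-\eta)$ with real $\xi\neq\eta$.
The \emph{radius} of $f$ is $|\xi-\eta|/2$.
We call $f$ \emph{admissible} if $|f(r)|\ge h(r)$ for all $r\in\QQ$.
\end{definition}

The next statement is the usual compactness argument that places a Lagrange spectrum inside a Markoff spectrum.

\begin{proposition}\label{PropLimit}
If $L(\theta)<\infty$, there are $g_n\in\Gamma$ such that $g_n(\theta)$ and $g_n(\infty)$ converge to the two roots of an admissible polynomial of radius $L(\theta)$.
Its larger root can be taken in $[-1,1]$.
\end{proposition}

\begin{proof}
Choose rationals $r_n\to\theta$ realizing \eqref{EqL}, and $g_n\in\Gamma$ with pole $r_n$.
Put $\xi_n=g_n(\theta)$ and $\eta_n=g_n(\infty)$.
By \eqref{EqWidth}, $|\xi_n-\eta_n|\to2L(\theta)$.
After composing $g_n$ with powers of $U$ and passing to a subsequence, we have $\max\{\xi_n,\eta_n\}\in[-1,1]$, $\xi_n\to\xi$ and $\eta_n\to\eta$.
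Then $f(t)=(t-\xi)(t-\eta)$ has radius $L(\theta)>0$.

Fix $r\in\QQ$ and $g\in\Gamma$ with pole $r$.
Since $h(\eta_n)=h(r_n)\to0$, the fractions $r$ and $\eta_n$ are distinct for large $n$.
They then differ by at least the reciprocal of the product of their denominators, so $|r-\eta_n|\ge\frac12\sqrt{h(r)h(r_n)}$.
Hence the pole
\[
s_n=g_n^{-1}(r)=r_n-\frac{h(r_n)}{r-\eta_n}
\]
of $gg_n$ tends to $\theta$.
Computing $|gg_n(\theta)-gg_n(\infty)|=|g(\xi_n)-g(\eta_n)|$ by the two formulas in \eqref{EqWidth}, we get
\[
h(r)\,|\xi_n-\eta_n|=|r-\xi_n|\,|r-\eta_n|\cdot\frac{h(s_n)}{|\theta-s_n|}.
\]
In the limit, \eqref{EqL} gives $h(r)\cdot2L(\theta)\le|f(r)|\cdot2L(\theta)$.
\end{proof}

\section{Frames and Markoff triples}\label{SecFrames}

\subsection{Definitions}
Let $T=U^2$ be the translation by $4$.
For $r\in\QQ$ define
\[
\sigma_r(t)=r-\frac{h(r)}{t-r},\qquad f_r(t)=(t-r)(t-r+4)+h(r).
\]
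The map $\sigma_r$ is an involution exchanging $r$ and $\infty$.
By Lemma~\ref{LemGroup}, every element of order $2$ in $\Gamma$ is some $\sigma_r$.
The polynomial $f_r$ has roots $r-2\pm\sqrt{4-h(r)}$, and
\begin{equation}\label{EqOuter}
f_r(r)=f_r(r-4)=h(r),\qquad f_r(r-2)=h(r)-4.
\end{equation}

\begin{definition}
A \emph{frame} is a triple $(a,b,c)$ of rational numbers such that
\[
\sigma_a,\sigma_b,\sigma_c\in\Gamma\qquad\text{and}\qquad\sigma_c\sigma_b\sigma_a=T.
\]
\end{definition}

For example, $(-1,0,1)$ is a frame, because $\sigma_1=UR^{-1}$, $\sigma_0=R^2$ and $\sigma_{-1}=R^{-1}U$.
A frame $(a,b,c)$ gives rise to three others.
Its \emph{rotation} is $(c-4,a,b)$; indeed $\sigma_{c-4}=T^{-1}\sigma_cT$ and $\sigma_b\sigma_a=\sigma_cT$.
Its two \emph{halves} are
\[
(a,b',b)\quad\text{and}\quad(b,b'',c),\qquad\text{where }
\sigma_{b'}=\sigma_b\sigma_c\sigma_b\text{ and }\sigma_{b''}=\sigma_b\sigma_a\sigma_b;
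\]
in both cases the product of the three involutions is visibly unchanged.

\begin{lemma}\label{LemFrame}
For a frame $(a,b,c)$, put $u=b-a$, $v=c-b$ and $w=a+4-c$.
Then $u,v,w>0$, and
\begin{gather}
h(a)=wu,\qquad h(b)=uv,\qquad h(c)=vw,\label{EqGaps}\\
f_c(a)=-h(a),\qquad f_c(b)=-h(b).\label{EqInner}
\end{gather}
\end{lemma}

\begin{proof}
Evaluating $\sigma_b\sigma_a=\sigma_cT$ at $\infty$ gives $\sigma_b(a)=c$, that is, $h(b)=uv$.
Rotating the frame gives the rest of \eqref{EqGaps}.
So $u,v,w$ have the same sign, and they are positive because $u+v+w=4$.
Finally, $f_c(a)=-(u+v)w+vw=-wu$ and $f_c(b)=-v(u+w)+vw=-uv$.
\end{proof}

\subsection{Markoff triples}
The \emph{weight} of a frame $(a,b,c)$ is the unordered triple $\{m(a),m(b),m(c)\}$.
A \emph{scaled Markoff triple} is an unordered triple $\{x,y_1/\sqrt2,y_2/\sqrt2\}$ with $(x;y_1,y_2)$ a Markoff triple.
Thus the weight of $(-1,0,1)$ is the scaled triple of $(1;1,1)$.

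\begin{proposition}\label{PropTriples}
\begin{enumerate}[font=\upshape,label=(\alph*)]
\item If the weight of a frame is a scaled Markoff triple, then so are the weights of its halves.
\item Every scaled Markoff triple is the weight of a frame.
\end{enumerate}
\end{proposition}

\begin{proof}
For a scaled triple $\{A,B,C\}$, equation \eqref{EqMarkoff} reads $A^2+B^2+C^2=4ABC$.
To \emph{flip} $C$ is to replace it with the other root $4AB-C=(A^2+B^2)/C$ of
\[
F(X)=X^2-4ABX+A^2+B^2.
\]
A flip is its own inverse.
It preserves scaled Markoff triples, since it amounts to $x\mapsto2y_1y_2-x$, $y_1\mapsto4xy_2-y_1$ or $y_2\mapsto4xy_1-y_2$.

Solving \eqref{EqGaps} for $u,v,w$ gives
\[
b-a=\frac{m(c)}{m(a)m(b)},\qquad c-b=\frac{m(a)}{m(b)m(c)},\qquad a+4-c=\frac{m(b)}{m(a)m(c)}.
\]
Add the first equation for $(a,b,c)$ to the third equation for $(a,b',b)$.
The result is $m(c)+m(b')=4m(a)m(b)$, so passing to $(a,b',b)$ flips $m(c)$.
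In the same way, passing to $(b,b'',c)$ flips $m(a)$.
This proves (a).

By rotating first, we can flip any entry of the weight of a frame.
So for (b) it is enough to join each scaled triple, say $A\le B\le C$, to $\{1/\sqrt2,1/\sqrt2,1\}$ by flips.
Flip the largest entry as long as this lowers it.
The process stops, because the positive integer $2(A^2+B^2+C^2)$ decreases.
At that point $C$ is the least root of $F$, so $F(B)\ge0$, that is,
\[
(4A-2)B^2\le A^2\le B^2.
\]
Hence $A\le3/4$.
The only possible entry below $1$ is $1/\sqrt2$, so $A=1/\sqrt2$.
The same inequality now gives $B<1$.
Therefore $B=1/\sqrt2$ and $C=1$.
\end{proof}

\section{Proof of Main Theorem}\label{SecProof}

\subsection{The Lagrange number of a frame}

\begin{proposition}\label{PropExist}
Let $(a,b,c)$ be a frame and let $\eta<\xi$ be the roots of $f_c$.
Then $\xi$ is irrational and $L(\xi)=\sqrt{4-h(c)}$.
\end{proposition}

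\begin{proof}
The roots are irrational, because neither $4q^2-1$ nor $4q^2-2$ is a square.
Put $\phi(r)=|f_c(r)|/h(r)$ for $r\in\QQ$, and $\phi(\infty)=1$.
The values of $\phi$ are positive rationals with a common denominator, so $\phi$ attains its minimum.
We claim that this minimum is $1$.

By \eqref{EqInner}, $(\xi-a)(\eta-a)=-h(a)$, which says that $\sigma_a$ exchanges $\xi$ and $\eta$.
So does $\sigma_b$.
By Lemma~\ref{LemGroup} and \eqref{EqWidth},
\[
\phi(r)=\frac{\xi-\eta}{|g(\xi)-g(\eta)|}\qquad\text{for every $g\in\Gamma$ with pole $r\in\QQ\cup\{\infty\}$}.
\]
Replacing $g$ with $g\sigma_a$ or $g\sigma_b$ shows that $\phi$ is invariant under $\sigma_a$ and $\sigma_b$.

The signs in \eqref{EqOuter} and \eqref{EqInner} give $\eta<a<b<\xi<c$.
Use the coordinate $z(t)=(t-\xi)/(t-\eta)$, in which $z(\infty)=1$.
The map $\sigma_a$ exchanges the roots and sends $\infty$ to $a$, while $\tau=\sigma_b\sigma_a$ fixes the roots and sends $\infty$ to $c$.
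Hence
\begin{equation}\label{EqDihedral}
\sigma_a\colon z\mapsto z(a)/z,\qquad \tau\colon z\mapsto\lambda z,
\qquad\text{where } z(a)<0<\lambda=z(c)<1.
\end{equation}
These maps and their inverses carry any point of $\QQ\cup\{\infty\}$ into the arc $\lambda<z\le1$, which is $(c,\infty]$.
So the minimum of $\phi$ is attained there.
It is not attained at a rational $r=c+d$ with $d>0$, because
\[
|f_c(r-4)|=|d^2-4d+h(c)|<d^2+4d+h(c)=f_c(r)
\]
and $h(r-4)=h(r)$.
Thus it is attained at $\infty$, as claimed.

Now $h(r)/|\xi-r|=|r-\eta|/\phi(r)\le|r-\eta|$ for all $r\in\QQ$.
Equality holds at the rationals $\tau^n(\infty)$, $n\ge1$, which tend to $\xi$.
By \eqref{EqL}, $2L(\xi)=\xi-\eta=2\sqrt{4-h(c)}$.
\end{proof}

\subsection{Admissible polynomials of radius less than 2}

\begin{proposition}\label{PropClassify}
Let $f$ be admissible, with radius $\rho<2$ and larger root in $[-1,1]$.
Then $f=f_c$ for a frame $(a,b,c)$ obtained from $(-1,0,1)$ by passing to a half zero or more times.
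\end{proposition}

\begin{proof}
The roots $\eta<\xi$ of $f$ are irrational by admissibility.
We have $\eta<-1$, since otherwise $f(-1)f(1)=(1-\xi^2)(1-\eta^2)$ would lie in $[0,1]$, whereas $h(-1)h(1)=4$.

Start from $(-1,0,1)$ and keep passing to the half whose outer entries enclose $\xi$.
Every frame $(a,b,c)$ in this infinite sequence satisfies
\[
\eta<-1\le a<\xi<c\le1,
\]
so $f(a)\le-h(a)$ and $f(c)\ge h(c)$.
There are two possibilities for $f(c-4)$.

\emph{Case 1: $f(c-4)\ge h(c)$.}
By \eqref{EqOuter} and \eqref{EqInner}, the affine function $f-f_c$ is nonnegative at $c-4$ and $c$, and nonpositive at the point $a$ strictly between them.
Hence $f=f_c$.

\emph{Case 2: $f(c-4)\le-h(c)$.}
By \eqref{EqInner} for the rotated frame $(c-4,a,b)$, the affine function $f-f_b$ is nonpositive at $c-4$ and $a$.
It is therefore nonpositive at $b-2\in[-3,-1]\subset[c-4,a]$, and
\[
-\rho^2=\min f\le f(b-2)\le f_b(b-2)=h(b)-4.
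\]

The middle entries $b$ of our frames are distinct, and only finitely many rationals in $[-1,1]$ satisfy $h(b)\ge4-\rho^2>0$.
So Case 1 must occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $(x;y_1,y_2)$ be a Markoff triple.
By Proposition~\ref{PropTriples}(b) and rotation, each of $1/x^2$, $2/y_1^2$, $2/y_2^2$ equals $h(c)$ for some frame $(a,b,c)$.
By Proposition~\ref{PropExist}, all the numbers listed in the theorem lie in $\LLL(S^1)\cap[0,2)$.

Conversely, let $L(\theta)<2$.
Propositions~\ref{PropLimit} and~\ref{PropClassify} give $L(\theta)=\sqrt{4-h(c)}$ for a frame $(a,b,c)$ descended from $(-1,0,1)$.
If $c=1$, then $h(c)=2/y^2$ with $y=1\in\mathcal M_y$.
Otherwise $c$ is the middle entry of an earlier frame in the descent.
By Proposition~\ref{PropTriples}(a), the weight of that frame is a scaled Markoff triple $\{x,y_1/\sqrt2,y_2/\sqrt2\}$.
That frame lies in $[-1,1]$, so it has $u,v<2\le w$, and \eqref{EqGaps} shows that its middle entry has the largest value of $m$.
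Thus $m(c)$ is $x$ or $\max\{y_1,y_2\}/\sqrt2$.
In other words, $h(c)=1/x^2$ with $x\in\mathcal M_x$, or $h(c)=2/y^2$ with $y\in\mathcal M_y$.
\end{proof}

\subsection{Supplement: the very badly approximable points}\label{SecPoints}
The proof of the Main Theorem is complete.
One more step identifies the points behind its values.
It is a form of the classical isolation argument; compare \cite[Chapter~II]{Cas57} and \cite[Theorem~3]{SS04}.

\begin{theorem}
An irrational $\theta$ satisfies $L(\theta)<2$ if and only if it lies in the $\Gamma$-orbit of $c-2+\sqrt{4-h(c)}$ for some frame $(a,b,c)$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{LemGroup} gives $h(R(r))=R'(r)h(r)$ for $r\ne-1$, and $h(U(r))=h(r)$.
So $L$ is $\Gamma$-invariant by \eqref{EqL}, and Proposition~\ref{PropExist} proves the ``if'' part.

Let $L(\theta)<2$.
By Propositions~\ref{PropLimit} and~\ref{PropClassify}, there are a frame $(a,b,c)$ and $g_n\in\Gamma$ such that $g_n(\theta)$ and $g_n(\infty)$ tend to the roots $\eta<\xi$ of $f_c$, where $\xi-\eta=2L(\theta)$.
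Composing with $\sigma_a$ if necessary, we have $g_n(\theta)\to\xi$ and $g_n(\infty)\to\eta$.
Suppose that $g_n(\theta)\ne\xi$ for all $n$.

In the notation of \eqref{EqDihedral}, fix $\epsilon>0$ so small that $|z(t)|\le\epsilon$ implies $a<t<\infty$.
For large $n$, choose $k_n\ge0$ so that $\tilde g_n=\tau^{-k_n}g_n$ satisfies $\lambda\epsilon\le|z(\tilde g_n(\theta))|\le\epsilon$.
Since $\tau^{-1}$ increases $|z|$, we still have $\tilde g_n(\infty)\to\eta$.
Along a subsequence, $\tilde g_n(\theta)\to\xi'\in(a,\infty)$ with $\xi'\ne\xi$.
If $\xi'<\xi$, replace $\tilde g_n$ with $\sigma_a\tilde g_n$; the two limits become $\xi$ and $\sigma_a(\xi')<\eta$.
In either case $\tilde g_n(\infty)$ tends to an irrational number, and $|\tilde g_n(\theta)-\tilde g_n(\infty)|$ has a limit greater than $2L(\theta)$.
By \eqref{EqForm} and \eqref{EqWidth}, the poles $t_n$ of $\tilde g_n$ satisfy $h(t_n)\to0$ and $\lim h(t_n)/|\theta-t_n|>2L(\theta)$.
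Then $t_n\to\theta$, contradicting \eqref{EqL}.
\end{proof}

\end{document}
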